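\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\SigX}{\widehat{\Sigma}_X}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title{Finite-sample envelope inference when the dimension is unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Inference in envelope models rests on limits in which the envelope dimension is eventually selected without error. These limits say little about the samples in which selection is volatile. We prove that Wilks' theorem for the envelope dimension holds as a finite-sample inequality. With $n$ observations, $p$ predictors and $r$ responses, the likelihood ratio statistic for dimension $k$, multiplied by $(n-p-r-2)/n$, has its upper tail bounded by that of $\chi^2_{p(r-k)}$ at every null parameter. No condition on signal strength or eigenvalue gaps is needed. The same method gives finite-sample confidence intervals for coefficients, valid simultaneously at all dimensions that do not underfit, whose lengths scale with the envelope standard error. Protection against underfitting is shown to be incompatible with large efficiency gains. The main proofs use a Borsuk--Ulam partition of the sample space.
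\end{abstract}

\noindent\emph{Keywords}: Envelope Models; Likelihood Ratio Test; Model Selection; Partial Least Squares; Waist Inequality.

\section{Introduction}

Envelopes were introduced by Cook et al.\ (2010) to reduce estimation variance in the regression
\begin{equation}\label{model}
Y=\alpha+\beta X+\varepsilon,\qquad \varepsilon\sim N(0,\Sigma),
\end{equation}
with $r$ responses, $p$ nonrandom centered predictors and $n$ independent observations. The gain over least squares depends on a dimension $u\le r$ that must be chosen from the data. Eck and Cook (2017) asked how inference can account for this choice. They averaged the candidate estimators with \textsc{bic} weights and showed that the residual bootstrap for the average agrees asymptotically with the bootstrap at the true dimension. Zhang and Mai (2018) obtained consistent selection without a likelihood, and Eck (2020) extended weighting to that setting. All of these results hold at a fixed parameter as $n\to\infty$. Such limits give no control of worst-case error rates at any sample size (Leeb and P\"otscher, 2005). In particular, they do not cover the weak signals and nearly tied eigenvalues that make selection volatile.

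In this article, we give likelihood ratio procedures for $u$ and $\beta$ whose error rates are controlled at every parameter value and every $n\ge p+r+3$. The obstacle is the envelope itself, a nuisance parameter on a Grassmann manifold that may be weakly identified or unidentified. Projecting an exact confidence region for it gives a valid test of $u\le k$, but uses $(p+k)(r-k)$ degrees of freedom in place of Wilks' $p(r-k)$. Our main result, Theorem~\ref{dim}, shows that the extra $k(r-k)$ are never needed. Theorem~\ref{coef} is its counterpart for a coefficient. Theorems~\ref{eff} and~\ref{low} describe how much efficiency valid intervals can keep.

Chi-squared calibration can fail at singular points of a hypothesis (Drton, 2009). It is known to be conservative for rank hypotheses (Schott, 1984; Guggenberger et al., 2012), where the statistic is a function of eigenvalues. The envelope statistic has no known closed form of that kind. Andrews and Mikusheva (2016) bounded minimum distance statistics by the curvature of the null hypothesis, but the envelope model has unbounded curvature. Our approach comes instead from the waist theorem of Gromov (2003), as developed by Memarian (2011) and Klartag (2017), and especially from its version for odd maps in Akopyan and Karasev (2020, Theorem 4.1). We extend their partition argument to equations that contain an unknown subspace, and replace Euclidean distance by the Wishart likelihood ratio.

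\section{The Envelope Model}

Write $\omega=(\beta,\Sigma)$, with $\Sigma>0$. The envelope is the smallest reducing subspace of $\Sigma$ that contains $\spn(\beta)$, and $u$ is its dimension. Let $\M_k$ be the set of parameters with $u\le k$. Since eigenvectors of $\Sigma$ can be added to the envelope, $\omega\in\M_k$ if and only if
\begin{equation}\label{env}
\beta=\Gamma\eta,\qquad \Sigma=\Gamma\Omega\Gamma^T+\Gamma_o\Omega_o\Gamma_o^T
\end{equation}
for some orthogonal matrix $(\Gamma,\Gamma_o)$ with $\Gamma\in\R^{r\times k}$. The immaterial response $\Gamma_o^TY$ is then independent of the material response $\Gamma^TY$, and its law does not involve $X$. The sets $\M_0\subset\cdots\subset\M_r$ are closed, and $\M_r$ is the full model.

Let $\SigX$, $\widehat\Sigma_Y$ and $\widehat\Sigma_{\rm res}$ be the sample covariance matrices, with divisor $n$, of the predictors, the responses and the least squares residuals. Throughout, we assume that
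\[
\SigX>0,\qquad \nu=n-p-r-2\ge1 .
\]
Let $l$ be the log likelihood maximized over $\alpha$, let $\hat\omega$ be its unrestricted maximizer, and put $\lambda(\omega)=2\{l(\hat\omega)-l(\omega)\}$. The likelihood ratio statistic for $u\le k$ is
\begin{equation}\label{LR}
\Lambda_k=\min_{\omega\in\M_k}\lambda(\omega)
=n\min_{G}\log\frac{|G^T\widehat\Sigma_{\rm res}G|\,|G_o^T\widehat\Sigma_YG_o|}{|\widehat\Sigma_{\rm res}|},
\end{equation}
where $(G,G_o)$ is orthogonal and $G\in\R^{r\times k}$.

\section{Inference for $u$}

Our first theorem bounds the null distribution of \eqref{LR}. All proofs are in the Supplement.

\begin{thm}\label{dim}
Assume model \eqref{model} and let $0\le k<r$. For every $\omega\in\M_k$ and every $x\ge p(r-k)+1$,
\begin{equation}\label{main}
\pr\left(\frac{n-p-r-2}{n}\,\Lambda_k>x\right)\le \pr\left(\chi^2_{p(r-k)}>x\right).
\end{equation}
If $u=k$, $\omega$ is fixed and $\SigX\to\Sigma_X>0$, the left side converges to the right side as $n\to\infty$.
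\end{thm}

The limit is the classical one, and it shows that the degrees of freedom cannot be lowered. The inequality is new. It holds when $u<k$, when $\beta$ is arbitrarily small, when $\Sigma$ is ill-conditioned or has ties, and when $p$, $r$ and $k$ are comparable to $n$.

The range of $x$ covers every significance level $\delta\le0.15$. For such a $\delta$, let $\hat u$ be the first $k$ at which $\nu\Lambda_k/n$ does not exceed the $1-\delta$ quantile of $\chi^2_{p(r-k)}$, with $\hat u=r$ if there is none. Applying \eqref{main} at $k=u$ gives
\[
\pr(\hat u\le u)\ge1-\delta\qquad\text{for all }(\beta,\Sigma).
\]

The proof of \eqref{main} uses only that the $\Gamma_o^TY_i$ form a normal random sample independent of all the $(X_j,\Gamma^TY_j)$, and that the sample covariance matrix of the latter is nonsingular. The material regression may therefore be nonlinear, heteroscedastic or non-normal. For the same reason, exchanging $X$ and $Y$ gives \eqref{main} for normal predictor envelopes, with $r(p-k)$ degrees of freedom. When the response is univariate, this is a finite-sample test for the number of partial least squares components (see Cook et al., 2013).

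\section{Inference for $\beta$}

Let $\theta=\theta(\omega)=\xi^T\beta\zeta$ for fixed nonzero vectors $\xi$ and $\zeta$; an element of $\beta$ is the main example. Define
\[
\Lambda_k(\theta_0)=\inf\{\lambda(\omega):\omega\in\M_k,\ \theta(\omega)=\theta_0\}.
\]
Put $b(t)=t-\log(1+t)$. Let $T_c$ have density proportional to $t^{c-1}e^{-\nu b(t)/2}$ on $t>0$, and let $S$ be an independent Student variable with $n-p-1$ degrees of freedom. For $0<\delta<1$, let $x_k$ be the $1-\delta$ quantile of
\begin{equation}\label{crit}
n\log\{1+S^2/(n-p-1)\}+n\,b\big(T_{p(r-k)+1}\big),
\end{equation}
where the second term is omitted if $k=r$. This law is free of unknown parameters. For $k<r$ it tends to $\chi^2_{p(r-k)+2}$ as $n\to\infty$. Set $J_k=\{\theta_0:\Lambda_k(\theta_0)\le x_k\}$, and let $I_k$ be the convex hull of $J_1\cup\cdots\cup J_k$.

\begin{thm}\label{coef}
Assume model \eqref{model} and let $1\le k\le r$. For every $\omega\in\M_k$, the statistic $\Lambda_k(\theta)$ is stochastically no larger than \eqref{crit}. Hence, for every $(\beta,\Sigma)$ and every data-dependent $\hat k\in\{1,\ldots,r\}$,
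\begin{equation}\label{cover}
\pr\{\theta\in I_k\text{ for all }k\ge \max(u,1)\}\ge1-\delta,\qquad
\pr(\theta\notin I_{\hat k},\ \hat k\ge u)\le\delta .
\end{equation}
\end{thm}

The sequence $I_1\subseteq\cdots\subseteq I_r$ is thus a joint confidence statement about $u$ and $\theta$, with no correction for multiplicity. The dimension $\hat k$ may come from an information criterion, from a quantile of the \textsc{bic} weights, or from inspecting the intervals. An empty $I_k$ is evidence that $u>k$.

The next theorem shows that these intervals keep the envelope gain up to a factor that depends only on $p(r-u)$ and $\delta$. That factor can be brought arbitrarily close to one by adding a score condition, in the manner of Chaudhuri and Zivot (2011). Near a point $\omega$ of dimension exactly $k$, the set $\M_k$ is a smooth manifold. Let $\Pi_\omega$ be the projection onto its tangent space in the Fisher inner product, and put $\ell(\omega)=\theta\{\Pi_\omega(\hat\omega-\omega)\}$. At other points of $\M_k$ put $\ell(\omega)=0$.

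Split $\delta=\delta_1+\delta_2+\delta_3$ into positive parts, and compute $J_k$ with $\delta_1$ in place of $\delta$. Retain $\theta_0\in J_k$ if there is an $\omega\in\M_k$ with $\theta(\omega)=\theta_0$ at which $\lambda(\omega)$ and $|\ell(\omega)|$ are at most their $1-\delta_2$ and $1-\delta_3$ quantiles under $\omega$. Let $I_k^*$ be formed from the retained sets as $I_k$ was. Write $z_\delta$ for the upper $\delta$ point of the standard normal law.

\begin{thm}\label{eff}
The intervals $I_k^*$ also satisfy \eqref{cover}. Fix $\omega$ with $u\ge1$, and suppose that $\SigX\to\Sigma_X>0$ and $\pr(\hat k=u)\to1$. Let $\hat\theta_u$ be the envelope estimator at the true dimension, and let $\sigma_u^2$ be the asymptotic variance of $n^{1/2}(\hat\theta_u-\theta)$. Then
\[
I_{\hat k}\subseteq\hat\theta_u\pm n^{-1/2}\{\sigma_u(x_u-\Lambda_u)_+^{1/2}+o_p(1)\},\qquad
I^*_{\hat k}\subseteq\hat\theta_u\pm n^{-1/2}\{\sigma_uz_{\delta_3/2}+o_p(1)\}.
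\]
\end{thm}

Since $\delta_3$ can be close to $\delta$, the second interval is asymptotically almost as short as the Wald interval that uses the true $u$.

Statement \eqref{cover} gives no protection when $\hat k<u$. The argument of Pratt (1961) shows what such protection would cost.

\begin{thm}\label{low}
Let $I$ be any confidence set for $\theta$ with coverage at least $1-\delta$ throughout $\M_k$. For every $\omega\in\M_k$ and every representation \eqref{env} of it, the expected length of $I$ is at least
\[
2\{(1-\delta)z_\delta+\phi(z_\delta)\}\,\big(\xi^T\Gamma\Omega\Gamma^T\xi\cdot\zeta^T\SigX^{-1}\zeta/n\big)^{1/2},
\]
where $\phi$ is the standard normal density.
\end{thm}

With $k=r$ and $\delta=0.05$, the bound is 85\% of the length of the least squares interval with known $\Sigma$. It applies however small the true $u$ is. Thus no method of selecting, weighting or resampling can combine unconditional coverage on the full model with a large reduction in expected length.

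\section{Examples}

\subsection{One material direction}

Let $p=1$, $\zeta=1$, $\beta=\eta\gamma\neq0$ and $\Sigma=\kappa\gamma\gamma^T+\kappa_o(I_r-\gamma\gamma^T)$, where $\gamma$ and $\xi$ are orthonormal. Then $u=1$, and the variance formula of Cook et al.\ (2010) gives
\[
\sigma_1^2=\frac{\kappa_o}{\Sigma_X}\left\{1+\frac{(\kappa-\kappa_o)^2}{\kappa\eta^2\Sigma_X}\right\}^{-1}.
\]
The least squares variance is $\kappa_o/\Sigma_X$. By Theorem~\ref{eff}, the limiting ratio of the length of $I_1$ to that of the least squares interval tends to zero as $\kappa_o\to\infty$. However, $\spn(\gamma,\xi)$ also reduces $\Sigma$. By Theorem~\ref{low}, a 95\% interval that is valid on $\M_2$ is already subject to the 85\% bound. One additional dimension can therefore remove nearly all of the gain, which is a reason to report the whole sequence $I_k$.

\subsection{The cattle design}

The cattle experiment analyzed by Eck and Cook (2017) has $n=60$, $p=1$ and $r=10$. There, likelihood ratio testing chose dimension one and \textsc{bic} chose three. For $k=1$ and $k=3$, Theorem~\ref{dim} guarantees level 5\% with critical values 21.6 and 18.0 for $\Lambda_k$. The asymptotic values, which carry no finite-sample guarantee, are 16.9 and 14.1. The degrees of freedom required by projection give 28.9 and 41.3, even before a small-sample correction. These figures depend only on the design; we have not refitted the data.

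\section{Discussion}

Our results separate two parts of the selection problem. Overfitting and weak identification can be handled in finite samples, with at most one degree of freedom beyond Wilks' count. Guarding against underfitting necessarily costs efficiency.

The guarantees concern the global minimum in \eqref{LR}. A local minimum overstates the statistic, so rejections based on one are not covered. The multiplier $\nu/n$ is not claimed to be the best possible, and we expect it to be conservative when $r$ is a large fraction of $n$. We also do not know whether the limiting degrees of freedom in Theorem~\ref{coef} can be reduced from $p(r-k)+2$ to $p(r-k)+1$.

\section{Supplementary material}

We first express the statistics through a matrix divergence. Lemma~\ref{loc} then reduces their tail probabilities to integrals along rays, and Lemmas~\ref{key} and~\ref{ray} bound those integrals.

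\subsection{Moment matrices}

Let $W$ be the sample covariance matrix of $(X^T,Y^T)^T$, with divisor $n$. Associate with $\omega$ the matrix
\[
V=\begin{pmatrix}\SigX&\SigX\beta^T\\ \beta\SigX&\beta\SigX\beta^T+\Sigma\end{pmatrix}.
\]
Each positive definite matrix with leading block $\SigX$ arises from exactly one $\omega$. Block inversion gives
\[
\lambda(\omega)=nD(W,V),\qquad D(W,V)=\tr(V^{-1}W-I)-\log|V^{-1}W|.
\]

Let $\mathrm{Gr}$ be the manifold of $k$-dimensional subspaces of $\R^r$. For $\G\in\mathrm{Gr}$, let $P_\G$ project $\R^{p+r}$ onto $\R^p\oplus\G$, and let $Q_\G=I-P_\G$. Say that $\G$ \emph{splits} a symmetric matrix $V$ if $Q_\G VP_\G=0$. Then $\omega\in\M_k$ if and only if some $\G$ splits its matrix. Among matrices split by $\G$, the divergence $D(W,\cdot)$ is minimized by the block diagonal part of $W$. Therefore
\begin{equation}\label{LG}
\Lambda_k=n\min_\G L_\G(W),\qquad L_\G(W)=\log\frac{|W_{11}|\,|W_{22}|}{|W|},
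\end{equation}
where the blocks are taken relative to $P_\G$ and $Q_\G$.

Suppose that $\omega\in\M_k$ with $k<r$, and put $s=p+k$, $q=r-k$ and $M=sq$. Rotate the responses so that $(\Gamma,\Gamma_o)=I_r$ in \eqref{env}. Write $W=W(C)$, where
\[
W(z)=\begin{pmatrix}W_1&z^T\\ z&W_0\end{pmatrix},\qquad z\in\R^{q\times s}=\R^M .
\]
Given the material responses, $C$ has density proportional to $\exp\{-n\tr(\Omega_o^{-1}CW_1^{-1}C^T)/2\}$. Independently, $n(W_0-CW_1^{-1}C^T)$ is Wishart with $n-1-s$ degrees of freedom and scale $\Omega_o$. Multiplying the two densities shows that, given $W_1$ and $W_0$, the matrix $C$ has density
\[
f(z)\propto|W(z)|^{\nu/2}\quad\text{on }\K=\{z:W(z)>0\},
\]
and $f=0$ elsewhere. The set $\K$ is open, bounded, convex and symmetric. The function $f$ is even and continuous on $\R^M$, and $\log f$ is strictly concave on $\K$. With $R=\diag(I_s,-I_q)$ we have $W(-z)=RW(z)R$.

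\subsection{Reduction to rays}

\begin{lem}\label{loc}
Let $h\in\{0,1\}$ and $c=pq+h\le M$. Let $V(\cdot)$ be a continuous map from $\K$ to the symmetric matrices of order $p+r$, with $V(-z)=RV(z)R$. Let $g:\K\to\R^h$ be continuous and odd. Put
\[
Z=\{z\in\K: g(z)=0\text{ and some }\G\in\mathrm{Gr}\text{ splits }V(z)\}.
\]
Let $O\subseteq\K$ be open. For $z\in Z$ and $d\ne0$, let $\tau=\inf\{t>0:z+td\in O\}$, and let $T$ have density proportional to
\[
t^{c-1}\exp[-\nu D\{W(z+td),W(z)\}/2]\quad\text{on }\{t>0:z+td\in\K\}.
\]
If $\pr(T\ge\tau)\le\delta$ for all such $z$ and $d$, then $\int_Of\le\delta$.
\end{lem}

\begin{proof}
\emph{Step 1: centered measures.} Call a measure \emph{centered} if it has density $f\rho$ on a $c$-dimensional affine subspace $E$, where $\rho$ is positive, smooth and log-concave, and $f\rho$ attains its maximum over $E$ at some $z\in Z$. The first-order Taylor remainder of $\log|W(y)|$ about $z$ is $-D\{W(y),W(z)\}$. Hence, along a ray in $E$,
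\[
(f\rho)(z+td)=j(t)\exp[-\nu D\{W(z+td),W(z)\}/2],
\]
where $j$ is log-concave and $j'(0)=0$. Thus $j$ is nonincreasing, and weighting the law of $T$ by $j$ cannot increase $\pr(T\ge\tau)$. Polar coordinates about $z$ now show that a centered measure gives $O$ at most a fraction $\delta$ of its mass.

The symmetry assumptions imply $0\in Z$. If $c=M$, then $f$ itself defines a centered measure and the lemma follows. Assume from now on that $c<M$, so that $k\ge1$. We approximate $f$ by sums of centered measures.

\emph{Step 2: the center of a cell.} Let $\K_0$ be the closure of $\K$ scaled by a factor less than one, and let $\sigma>0$. For compact convex $K\subseteq\K_0$ of positive volume, put
\[
\rho_K(y)=\int_K\exp\{-\|y-y'\|^2/(2\sigma^2)\}\,dy' .
\]
This function is log-concave by Pr\'ekopa's theorem. So $f\rho_K$ has a unique maximizer $z(K)\in\K$, and $z(-K)=-z(K)$. By uniqueness, $z(K)$ is continuous under $L^1$ convergence of the indicator of $K$.

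At $z=z(K)$, stationarity gives $z-\bar y=\sigma^2\nabla\log f(z)$, where $\bar y\in K$ is a weighted mean. By concavity, $\|z-\bar y\|^2\le\sigma^2\langle\nabla\log f(\bar y),z-\bar y\rangle$. Consequently
\begin{equation}\label{near}
\operatorname{dist}\{z(K),K\}\le\sigma^2\sup_{\K_0}\|\nabla\log f\| .
\end{equation}
Take $\sigma$ small enough that all centers lie in one compact subset of $\K$.

\emph{Step 3: a partition with all centers in $Z$.} Consider a binary tree of depth $m$ with $N=2^m$ leaves. Label its vertices by words in $\{+,-\}$. Assign to each level a set of $c+1$ coordinates of $\R^M$, cycling through all such sets. A configuration consists of
\begin{itemize}
\item a unit vector $e$ supported on the first $c+1$ coordinates;
\item for each internal vertex $v$, an affine function $a_v$ of the coordinates assigned to its level, whose $c+2$ coefficients form a unit vector;
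\item for each leaf $w$, a subspace $\G_w\in\mathrm{Gr}$.
\end{itemize}
The configurations form the closed manifold $\mathcal X=\mathbb S^c\times(\mathbb S^{c+1})^{N-1}\times\mathrm{Gr}^N$, of dimension $N(c+kq)+N-1$. Each configuration defines cells
\[
K_\emptyset=\K_0\cap\{y:\langle e,y\rangle\ge0\},\qquad K_{v\pm}=K_v\cap\{\pm a_v\ge0\}.
\]

Form the vector bundle over $\mathcal X$ with a summand $\operatorname{Hom}(\R^p\oplus\G_w,\G_w^\perp)\oplus\R^h$ for each leaf and a summand $\R$ for each internal vertex. Here $\G_w^\perp$ is the complement in $\R^r$. Since $sq+h=c+kq$, the rank of the bundle equals $\dim\mathcal X$. With $z_w=z(K_w)$, define a section by the components
\begin{equation}\label{section}
\vol(K_w)\big(Q_{\G_w}V(z_w)P_{\G_w},\ g(z_w)\big),\qquad \vol(K_{v+})-\vol(K_{v-}).
\end{equation}
A leaf component is set to zero if $\vol(K_w)=0$. The section is continuous by Step 2.

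Two commuting symmetries act on the bundle. The first is the automorphism group of the tree, of order $2^{N-1}$. Its generator at $v$ replaces $a_v$ by $-a_v$, exchanges everything attached to the two subtrees below $v$, and negates the summand at $v$. The second is the involution
\[
e\mapsto-e,\qquad a_v(y)\mapsto a_v(-y),\qquad \G_w\mapsto R\G_w ,
\]
which sends each cell to its negative. It acts by conjugation with $R$ on each $\operatorname{Hom}$ summand, by $-1$ on each $\R^h$, and trivially on the remaining summands. The section \eqref{section} is equivariant under the resulting group of order $2^N$. The action on $\mathcal X$ is free: an element involving the involution moves $e$, and any other nonidentity element negates $a_v$ at a highest vertex where it makes an exchange.

We use the following standard fact. If the rank of a vector bundle over a closed manifold equals the dimension of the manifold, and some smooth section has an odd number of zeros, all transverse, then every continuous section has a zero. This is homotopy invariance of the intersection number modulo two (Hirsch, 1976, Ch.~5). Applying it on the quotient of $\mathcal X$, we need only find a smooth equivariant section whose zeros are transverse and form one orbit.

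Let $e'$ and $a_v'$ in $\R^c$ consist of the first $c$ coordinates of $e$ and the first $c$ linear coefficients of $a_v$. For a leaf $w=w_1\cdots w_m$, define
\begin{equation}\label{haar}
(A_w,g_w)=e'+\sum_{i=1}^mw_i\,a'_{w_1\cdots w_{i-1}}\ \in\ \R^{q\times p}\oplus\R^h=\R^c .
\end{equation}
Let $F$ be the $s\times s$ tridiagonal matrix with 2 on the diagonal and 1 beside it, partitioned into blocks $F_{ij}$ according to $s=p+k$. It is positive definite, and each of its eigenvectors has a nonzero first coordinate. Put
\[
V^\circ(A)=\begin{pmatrix}F_{11}&F_{12}&A^T\\F_{21}&F_{22}&0\\A&0&0\end{pmatrix}.
\]
The section with leaf components $(Q_{\G_w}V^\circ(A_w)P_{\G_w},g_w)$ and internal components $a_v(0)$ is smooth and equivariant.

To find its zeros, suppose that $\G$ splits $V^\circ(A)$. Then $\G^\perp$ is spanned by eigenvectors of the form $(0,y_1,y_2)\in\R^p\oplus\R^k\oplus\R^q$. A nonzero eigenvalue would force $y_2=0$ and make $(0,y_1)$ an eigenvector of $F$, which is impossible. The eigenvalue zero forces $y_1=0$ and $A^Ty_2=0$. Thus $\G^\perp=\R^q$ and $A=0$. Near this solution, write $\G$ as the graph of $U\in\R^{q\times k}$. The linearization of $Q_\G V^\circ(A)P_\G$ is
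\[
(A,U)\mapsto(A-UF_{21},\,-UF_{22}),
\]
which is invertible.

The linear map \eqref{haar} from $\{e',(a_v')\}$ to $\{(A_w,g_w)\}$ is the Haar expansion on the leaves, so it too is invertible. The zeros are therefore given by $e'=0$, $a_v'=0$, $a_v(0)=0$ and $\G_w=\R^k$. There are two choices for $e$ and two for each $a_v$, giving $2^N$ points, or one orbit. They are transverse because $e'$ and $\{a_v',a_v(0)\}$ are local coordinates on the spheres at these points.

Hence \eqref{section} has a zero. At that configuration every cut bisects volume, so every leaf cell has positive volume and its center lies in $Z$. Since $Z=-Z$, the $2N$ cells $\pm K_w$ partition $\K_0$, up to null sets, and all have centers in $Z$.

\emph{Step 4: the cells are thin.} We claim that, for large $m$, each leaf cell lies within $\sigma^2$ of a $c$-dimensional affine subspace. Suppose that $K_w$ does not. By John's ellipsoid theorem, it contains a $(c+1)$-dimensional ball of radius $\sigma^2/M$. By the Cauchy--Binet formula, its projection onto some set of $c+1$ coordinates contains a ball of radius
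\[
\gamma=\sigma^2M^{-1}\binom{M}{c+1}^{-1/2}.
\]
At every level assigned this set, the ancestor of $K_w$ has width at least $2\gamma$ in the direction normal to the cut.

If the retained half occupies a fraction $t$ of that width, it contains a copy of the ancestor scaled by $t$, and so $t^M\le1/2$. The discarded half thus contains a point at distance at least $2\gamma(1-2^{-1/M})$ from the retained half. The points obtained at different levels are separated by this distance. Compactness of $\K_0$ bounds their number independently of $m$ and the configuration, which is a contradiction for large $m$.

\emph{Step 5: passage to the limit.} By Step 4 and \eqref{near}, each cell $K$ lies within $O(\sigma^2)$ of a $c$-dimensional affine subspace $E_K$ through $z(K)$, uniformly in $K$. The measure with density $(2\pi\sigma^2)^{-c/2}f\rho_K$ on $E_K$ is centered. Let $\pi_\sigma$ be the sum of these measures over the $2N$ cells.

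Write $y_K$ for the projection of $y$ onto $E_K$, and $N_K$ for a standard normal vector parallel to $E_K$. For bounded continuous $\varphi$, as $\sigma\to0$,
\[
\int\varphi\,d\pi_\sigma=\sum_K\int_Ke^{-\|y-y_K\|^2/(2\sigma^2)}\,\mathbb E\{(\varphi f)(y_K+\sigma N_K)\}\,dy\ \longrightarrow\ \int_{\K_0}\varphi f ,
\]
because $\|y-y_K\|=O(\sigma^2)$ and $\varphi f$ is uniformly continuous. Since $O$ is open, Step 1 gives
\[
\int_{O\cap\K_0}f\le\liminf\pi_\sigma(O)\le\delta\lim\pi_\sigma(\R^M)\le\delta .
\]
Letting $\K_0$ increase to $\K$ completes the proof.
\end{proof}

\subsection{Bounds along a ray}

Let $V>0$ and let $\Delta\ne0$ be symmetric. Let $\mu_i$ be the eigenvalues of $V^{-1}\Delta$, and put $t_\infty=\sup\{t:V+t\Delta>0\}$. For $0\le t<t_\infty$,
\[
D(t)=D(V+t\Delta,V)=\sum_ib(t\mu_i).
\]
This function is convex and increases strictly from $0$ to $\infty$. Set $D(t)=\infty$ for $t\ge t_\infty$.

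\begin{lem}\label{key}
Suppose that $\G$ splits $V$ and that $t_\infty>1$. Then
\[
\frac{D(t)-D(1)}{t^2-1}\ge L_\G(V+\Delta)\qquad(0<t\le1+\surd2,\ t\ne1).
\]
\end{lem}

\begin{proof}
We may assume that $t<t_\infty$ and, after a block diagonal congruence, that $V=I$. The inequality of Bloomfield and Watson (1975) and Knott (1975) states that, if $H>0$ has eigenvalues $l_1\ge\cdots\ge l_d$ and $G$ has $j\le d/2$ orthonormal columns, then
\[
|G^THG|\,|G^TH^{-1}G|\le\prod_{i=1}^j\frac{(l_i+l_{d+1-i})^2}{4l_il_{d+1-i}} .
\]
With $H=I+\Delta$ and $G$ spanning the smaller block, the left side is $\exp L_\G(I+\Delta)$. Each eigenvalue contributes a nonnegative amount to $\{D(t)-D(1)\}/(t^2-1)$, so it suffices to treat one of the pairs on the right.

Write the pair as $(1\pm\varrho)/(1-\epsilon)$, with $\epsilon<1$ and $0\le\varrho<1$. Its contribution to the bound on $L_\G$ is $-\log(1-\varrho^2)$. Put $a=1+(t-1)\epsilon$ and $\kappa=(t-1)/(t+1)$. Then $a>t\varrho$ and $-1<\kappa\le\surd2-1$. The contribution of the pair to $D(t)$ is
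\[
\frac{2t\epsilon}{1-\epsilon}-\log\frac{a^2-t^2\varrho^2}{(1-\epsilon)^2}.
\]
We must therefore show that
\begin{equation}\label{pair}
\frac{(1-\kappa)\epsilon}{1-\epsilon}+\frac{t^2\log(1-\varrho^2)-\log(a^2-t^2\varrho^2)}{t^2-1}\ge0 .
\end{equation}

Suppose first that $t>1$ and $\epsilon<0$. Then $a<1$, and Bernoulli's inequality gives $a^2-t^2\varrho^2\le a^2(1-\varrho^2)^{t^2}$. As $\log a\le(t-1)\epsilon$, the left side of \eqref{pair} is at least $(1-\kappa)\{\epsilon/(1-\epsilon)-\epsilon\}\ge0$.

In the remaining cases, $\kappa<0$ or $\epsilon\ge0$. We have
\[
a^2-t^2\varrho^2=t^2(1-\varrho^2)+(1-t^2)A,\qquad A=(1-\epsilon)(1+\kappa\epsilon)>0 .
\]
For $t<1$ this is a convex combination. For $t>1$ it expresses $1-\varrho^2$ as a convex combination of $A$ and $a^2-t^2\varrho^2$. In both cases, concavity of the logarithm shows that the second term of \eqref{pair} is at least $\log A$. The function $(1-\kappa)\epsilon/(1-\epsilon)+\log A$ vanishes at $\epsilon=0$, and its derivative in $\epsilon$ is
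\[
\frac{\epsilon\{1-\kappa^2-2\kappa(1-\epsilon)\}}{(1-\epsilon)^2(1+\kappa\epsilon)} .
\]
The factor in braces is nonnegative if $\kappa<0$, and also if $\epsilon\ge0$ and $0<\kappa\le\surd2-1$. The function is therefore nonnegative, which proves \eqref{pair}.
\end{proof}

\begin{lem}\label{ray}
Let $c\ge1$, and let $T$ have density proportional to $t^{c-1}e^{-\nu D(t)/2}$ on $t>0$.
\begin{itemize}
\item[(a)] $D(T)$ is stochastically no larger than $b(T_c)$.
\item[(b)] If $\G$ splits $V$, $0<\tau<t_\infty$ and $\nu L_\G(V+\tau\Delta)=x\ge c+1$, then $\pr(T\ge\tau)\le\pr(\chi_c^2>x)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Fix $0<\tau<t_\infty$ and choose $\kappa>0$ with $b(\kappa\tau)=D(\tau)$. With $m_i=\mu_i/(1+t\mu_i)$,
\[
\frac{d}{dt}D''(t)^{-1/2}=\frac{\sum m_i^3}{(\sum m_i^2)^{3/2}}\le1 .
\]
This is the familiar self-concordance of the log determinant, and equality holds for $b(\kappa t)$. So $D(t)-b(\kappa t)$ is concave up to some point and convex afterwards. It is analytic, vanishes with its derivative at $0$, and vanishes at $\tau$. It is therefore nonpositive before $\tau$ and nonnegative after $\tau$. Comparing the unnormalized densities on each side of $\tau$ gives $\pr(T\ge\tau)\le\pr(T_c\ge\kappa\tau)$, as required.

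(b) Rescale $\Delta$ so that $\tau=1$. Put
\[
y(t)=\frac{D(t)-D(1)}{2L_\G(V+\Delta)},\qquad y_0(t)=\frac{t^2-1}{2}.
\]
The densities of $T$ and $(\chi_c^2/x)^{1/2}$ are proportional to $\psi(t)=t^{c-1}e^{-xy(t)}$ and $\psi_0(t)=t^{c-1}e^{-xy_0(t)}$. By Lemma~\ref{key}, $y\le y_0$ on $(0,1]$ and $y\ge y_0$ on $[1,1+\surd2]$. In particular $\int_0^1\psi\ge\int_0^1\psi_0$, and it remains to prove that $\int_1^\infty\psi\le\int_1^\infty\psi_0$. Since $\psi_0\ge\psi\{1+x(y-y_0)\}$, it is enough to show that
\begin{equation}\label{goal}
\int_1^{t_\infty}\psi\,(y-y_0)\,dt=\int_1^{t_\infty}\gamma(t)\,t\Psi(t)\,dt\ge0,
\end{equation}
where $\gamma(t)=y'(t)/t-1$ and $\Psi(t)=\int_t^\infty\psi$. The equality is Fubini's theorem. The function $\gamma$ is convex, because $D'(t)/t=\sum\mu_i^2/(1+t\mu_i)$.

As $y$ is convex and $y'(1)\ge1$, we have $(\log\psi)'\le c-1-x\le-2$ on $[1,t_\infty)$. Thus $e^{2t}\Psi(t)$ is nonincreasing there. Let $\pi_1$ be the density proportional to $t\Psi(t)$ on $[1,t_\infty)$. Its mean is at most that of the density proportional to $te^{-2t}$ on $[1,\infty)$, which is $5/3$.

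Let $\pi_2$ be the density proportional to $t$ on $[1,t_2]$. Its mean is $2\{t_2+1/(t_2+1)\}/3$, which exceeds $5/3$ at $t_2=1+\surd2$. We can therefore choose $t_2<1+\surd2$ so that the two means agree. Since $\Psi$ is strictly decreasing on $[1,t_\infty)$, we have $t_2<t_\infty$. For the same reason, there is a $t_1\in[1,t_2)$ such that $\pi_1\le\pi_2$ on $(t_1,t_2)$ and $\pi_1\ge\pi_2$ outside $[t_1,t_2]$.

The function $\gamma$ minus its secant line through $t_1$ and $t_2$ has the same sign pattern as $\pi_1-\pi_2$. As in the cut criterion of Karlin and Novikoff (1963), it follows that
\[
\int\gamma\pi_1\ge\int\gamma\pi_2=\frac{y(t_2)-y_0(t_2)}{y_0(t_2)}\ge0 .
\]
This proves \eqref{goal}.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{dim}]
Condition on $W_1$ and $W_0$. Apply Lemma~\ref{loc} with $h=0$, $V(z)=W(z)$ and
\[
O=\{z\in\K:\nu\min_\G L_\G\{W(z)\}>x\},
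\]
which is open because $\mathrm{Gr}$ is compact. Let $z\in Z$, and let $\G$ split $W(z)$. Along any ray from $z$, the continuous function $\nu L_\G\{W(z+td)\}$ starts at zero. If the ray meets $O$, this function equals $x$ at some $\tau'\in(0,\tau]$. Lemma~\ref{ray}(b) gives
\[
\pr(T\ge\tau)\le\pr(T\ge\tau')\le\pr(\chi^2_{pq}>x).
\]
Lemma~\ref{loc} and \eqref{LG} now give \eqref{main} conditionally, and hence unconditionally. The limit follows from \eqref{quad} below.

For the statement about levels in Section 3, let $f_c$ be the $\chi^2_c$ density. We have $\pr(\chi^2_{c+2}>x)=\pr(\chi^2_c>x)+2f_{c+2}(x)$, and $f_{c+2}$ decreases beyond $c$. Thus $\pr(\chi^2_{c+2}>c+3)\ge\pr(\chi^2_c>c+1)$. The right side exceeds $0.15$ for $c=1$ and $c=2$, and so for all $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coef}]
In the material regression, maximize the likelihood subject to the true constraint $(\Gamma^T\xi)^T\eta\zeta=\theta$. Let $\widetilde W_1$ be the moment matrix of the maximizer. It is a function of $W_1$ and has leading block $\SigX$. If $\Gamma^T\xi=0$, then $\widetilde W_1=W_1$. Otherwise, the likelihood factors into the univariate regression of $\xi^T\Gamma\Gamma^TY$ on $X$ and an unconstrained conditional regression. In that case
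\[
D(W_1,\widetilde W_1)=\log\{1+S^2/(n-p-1)\},
\]
where $S$ is the usual Student statistic. This settles $k=r$.

For $k<r$, condition on $W_1$ and $W_0$. With $A=zW_1^{-1}$, define
\[
V(z)=\begin{pmatrix}I&0\\A&I\end{pmatrix}
\begin{pmatrix}\widetilde W_1&0\\0&W_0-zW_1^{-1}z^T\end{pmatrix}
\begin{pmatrix}I&A^T\\0&I\end{pmatrix}.
\]
Then $V(z)>0$ and $V(-z)=RV(z)R$. Replacing $\widetilde W_1$ by $W_1$ in this formula gives $W(z)$. Hence $V(z)^{-1}-W(z)^{-1}=\diag(\widetilde W_1^{-1}-W_1^{-1},0)$ and $|V(z)|/|W(z)|=|\widetilde W_1|/|W_1|$. It follows that
\begin{equation}\label{add}
D\{W(C),V(z)\}=D(W_1,\widetilde W_1)+D\{W(C),W(z)\}.
\end{equation}

Let $\beta_z$ be the coefficient matrix corresponding to $V(z)$. Its first $k$ rows are the constrained estimate of $\eta$, and its last $q$ rows are linear in $z$. Thus $g(z)=\xi^T\beta_z\zeta-\theta$ is linear, and hence odd. Define $Z$ as in Lemma~\ref{loc}, with $h=1$ and $c=pq+1\le M$. Each $z\in Z$ gives a parameter in $\M_k$ with the true value of $\theta$. By \eqref{add},
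\[
\Lambda_k(\theta)/n\le D(W_1,\widetilde W_1)+H(C),\qquad H(y)=\inf_{z\in Z}D\{W(y),W(z)\}.
\]

The function $H(y)+\log|W(y)|$ is finite and is an infimum of affine functions, so $H$ is continuous on $\K$. For $x>0$, take $O=\{H>x\}$. A ray from $z\in Z$ cannot enter $O$ before $D(t)$ reaches $x$. Lemmas~\ref{loc} and~\ref{ray}(a) therefore give
\[
\pr\{H(C)>x\mid W_1,W_0\}\le\pr\{b(T_c)>x\}.
\]
As $D(W_1,\widetilde W_1)$ is a function of $W_1$, the domination by \eqref{crit} follows. Applying it at $k=\max(u,1)$ and using that the $I_k$ are nested gives \eqref{cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{eff}]
Coverage follows from Theorem~\ref{coef} and Bonferroni's inequality at the true parameter.

We next check that $\M_u$ is smooth near a parameter $\omega_0$ of dimension $u$. The pairs $\{\spn(\Gamma),\omega\}$ satisfying \eqref{env} with $k=u$ form a manifold of dimension $pu+r(r+1)/2$. Its projection to the parameter space is proper, and $\omega_0$ has only one preimage. A tangent vector at that preimage in the kernel of the projection is a matrix $U\in\R^{(r-u)\times u}$ with $U\eta=0$ and $U\Omega=\Omega_oU$. The null space of $U$ reduces $\Omega$ and contains $\spn(\eta)$, so minimality of the envelope forces $U=0$. Thus $\M_u$ is an embedded submanifold of codimension $p(r-u)$ near $\omega_0$.

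Let $\omega_0$ be the true parameter. Since $\lambda(\omega)=nD(W,V)$, the parameters at which $\lambda$ is bounded lie within $O_p(n^{-1/2})$ of $\omega_0$. The $x_k$ are bounded, so $J_k$ is empty for all $k<u$ with probability tending to one. Let $\hat\omega_u$ minimize $\lambda$ over $\M_u$, and let $\|\cdot\|$ be the limiting Fisher norm. Taylor expansion gives, uniformly over $\omega\in\M_u$ within $O_p(n^{-1/2})$ of $\omega_0$,
\begin{equation}\label{quad}
\lambda(\omega)=\Lambda_u+n\|\omega-\hat\omega_u\|^2+o_p(1),\qquad \Lambda_u\to\chi^2_{p(r-u)}\text{ in distribution}.
\end{equation}
Here, up to $o_p(n^{-1/2})$, the vector $\omega-\hat\omega_u$ lies in the tangent space at $\omega_0$ and $\hat\omega-\hat\omega_u$ is orthogonal to it. The linear functional $\theta$ has norm $\sigma_u$ on that space. The Cauchy--Schwarz inequality now gives the first inclusion.

For the second, $\lambda(\omega)$ is pivotal under $\omega$ and its quantiles are bounded, so the same neighborhoods suffice. Continuity of $\Pi_\omega$ gives $\ell(\omega)=\hat\theta_u-\theta(\omega)+o_p(n^{-1/2})$ uniformly there. Under any sequence $\omega_n\to\omega_0$ in $\M_u$, the variable $n^{1/2}\ell(\omega_n)$ tends in distribution to $N(0,\sigma_u^2)$. The quantile used for $|\ell(\omega)|$ is therefore $n^{-1/2}\{\sigma_uz_{\delta_3/2}+o(1)\}$, uniformly on shrinking neighborhoods. The second inclusion follows.
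\end{proof}

\begin{proof}[Proof of Theorem~\ref{low}]
Put $v_1=\xi^T\Gamma\Omega\Gamma^T\xi$ and $v_2=\zeta^T\SigX^{-1}\zeta$. We may assume $v_1>0$. For $a\in\R$, let
\[
\beta_a=\beta+a\,\Gamma\Omega\Gamma^T\xi\zeta^T\SigX^{-1}/(v_1v_2).
\]
Then $(\beta_a,\Sigma)\in\M_k$ and $\xi^T\beta_a\zeta=\theta+a$. The laws of the sample under $\beta$ and $\beta_a$ are normal with a common covariance, at Mahalanobis distance $|a|(n/v_1v_2)^{1/2}$. Rejecting when $\theta+a\notin I$ is a level $\delta$ test of $\beta_a$. The Neyman--Pearson lemma gives
\[
\pr_\omega(\theta+a\in I)\ge\Phi\{z_\delta-|a|(n/v_1v_2)^{1/2}\},
\]
where $\Phi$ is the standard normal distribution function. Integrating over $a$ completes the proof.
\end{proof}

\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Akopyan, A. and Karasev, R. (2020). Gromov's waist of non-radial Gaussian measures and radial non-Gaussian measures. In \emph{Geometric Aspects of Functional Analysis}. Springer. arXiv:1808.07350.

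Andrews, I. and Mikusheva, A. (2016). A geometric approach to nonlinear econometric models. \emph{Econometrica} 84, 1249--1264.

Bloomfield, P. and Watson, G. S. (1975). The inefficiency of least squares. \emph{Biometrika} 62, 121--128.

Chaudhuri, S. and Zivot, E. (2011). A new method of projection-based inference in GMM with weakly identified nuisance parameters. \emph{J. Econometrics} 164, 239--251.

Cook, R. D., Helland, I. S. and Su, Z. (2013). Envelopes and partial least squares regression. \emph{J. R. Statist. Soc. B} 75, 851--877.

Cook, R. D., Li, B. and Chiaromonte, F. (2010). Envelope models for parsimonious and efficient multivariate linear regression (with discussion). \emph{Statist. Sinica} 20, 927--1010.

Drton, M. (2009). Likelihood ratio tests and singularities. \emph{Ann. Statist.} 37, 979--1012.

Eck, D. J. (2020). General model-free weighted envelope estimation. arXiv:2002.01003.

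Eck, D. J. and Cook, R. D. (2017). Weighted envelope estimation to handle variability in model selection. \emph{Biometrika} 104, 743--749. arXiv:1701.00856.

Gromov, M. (2003). Isoperimetry of waists and concentration of maps. \emph{Geom. Funct. Anal.} 13, 178--215.

Guggenberger, P., Kleibergen, F., Mavroeidis, S. and Chen, L. (2012). On the asymptotic sizes of subset Anderson--Rubin and Lagrange multiplier tests in linear instrumental variables regression. \emph{Econometrica} 80, 2649--2666.

Hirsch, M. W. (1976). \emph{Differential Topology}. Springer.

Karlin, S. and Novikoff, A. (1963). Generalized convex inequalities. \emph{Pacific J. Math.} 13, 1251--1279.

Klartag, B. (2017). Convex geometry and waist inequalities. \emph{Geom. Funct. Anal.} 27, 130--164.

Knott, M. (1975). On the minimum efficiency of least squares. \emph{Biometrika} 62, 129--132.

Leeb, H. and P\"otscher, B. M. (2005). Model selection and inference: facts and fiction. \emph{Econometric Theory} 21, 21--59.

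Memarian, Y. (2011). On Gromov's waist of the sphere theorem. \emph{J. Topol. Anal.} 3, 7--36.

Pratt, J. W. (1961). Length of confidence intervals. \emph{J. Am. Statist. Assoc.} 56, 549--567.

Schott, J. R. (1984). Optimal bounds for the distributions of some test criteria for tests of dimensionality. \emph{Biometrika} 71, 561--567.

Zhang, X. and Mai, Q. (2018). Model-free envelope dimension selection. \emph{Electron. J. Statist.} 12, 2193--2216.

\endgroup
\end{document}
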